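\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\e{{\epsilon}}
\def\Pt{{\widetilde P}}
\def\re{{\mathrm{Re}\,}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Spherical means with centers on an algebraic hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agranovsky and Quinto conjectured that a hypersurface on which the spherical means of a nonzero compactly supported function vanish must lie in a harmonic cone. We show that every line which carries an analytic singularity of the function either lies in the hypersurface or meets its complexification only at real points. This holds in all dimensions, with no regularity assumption on the function or the hypersurface. We deduce the conjecture in two cases. In the first, all the lines through one point off the hypersurface carry singularities. In the second, the function is arbitrary and one tangent cone of the hypersurface satisfies an open condition, which holds for most harmonic cones of large degree. The full conjecture is not proved.
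\end{abstract}

\section{Introduction}

Throughout $n>1$, the product $z\cdot w=\sum z_jw_j$ on $\C^n$ is bilinear, and a \emph{form} is a homogeneous polynomial with real coefficients. For a nonzero real polynomial $P$ on $\R^n$ we write $Z(P)$ for its real zero set. Its \emph{tangent form} $P_b$ at $b\in\R^n$ is the nonzero homogeneous part of lowest degree of $P(b+x)$. We say that $P$ is \emph{homogeneous about} $b$ if $P(b+x)=P_b(x)$. A \emph{harmonic cone} is a translate of the zero set of a nonzero harmonic form.

Let $f$ be a nonzero real distribution on $\R^n$ with compact support $K$. When $f$ is continuous its spherical means are
\[
(Mf)(x,t)=\frac1{|S^{n-1}|}\int_{|\theta|=1}f(x+t\theta)\,d\theta .
\]
Let $S_f$ be the set of $x$ with $(Mf)(x,t)=0$ for all $t$. For a distribution this means that $\la f,g(|x-\cdot|^2)\ra=0$ for all $g\in C^\infty(\R)$. For smooth $f$, $S_f$ is also the set where the solution of the wave equation with initial data $(f,0)$ stays zero for all time. Spherical means with centers in a set $\Sigma$ determine every compactly supported function exactly when $\Sigma$ lies in no $S_f$, and $\Sigma$ is then called an \emph{injectivity set}. A hyperplane is not an injectivity set, because of the odd functions. Our goal is to find out which other hypersurfaces share this defect.

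Polynomials are dense in $C^\infty(\R)$, so $S_f$ is the set of common real zeros of the polynomials
\[
Q_k(x)=\la f(y),((x-y)\cdot(x-y))^k\ra,\qquad k=0,1,2,\dots
\]
They are not all zero, by (\ref{eq:FQ}) below. Since $\Delta Q_k=2k(2k+n-2)Q_{k-1}$, the first nonzero one is harmonic. Call a real polynomial $P$ \emph{stationary} for $f$ if it divides every $Q_k$. If $P$ is the greatest common divisor of the $Q_k$, then $S_f=Z(P)\cup V$ with $V$ algebraic of codimension at least two.

The conjecture of Agranovsky and Quinto [AQ96] asserts that $S_f$ always lies in the union of a harmonic cone and such a set $V$. It holds for $f$ whenever the greatest common divisor $P$ is homogeneous about some point. Indeed, $P$ then divides each homogeneous part, about that point, of the first nonzero $Q_k$, and these parts are harmonic.

We need three more definitions.
\begin{itemize}
\item A line $y+\R\xi$ is a \emph{singular line} of $f$ if $(y,\xi)$ is in the analytic wave front set $WF_A(f)$.
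\item A line $y+\R\xi$ is \emph{totally real} for $P$ if the polynomial $t\mapsto P(y+t\xi)$ is identically zero or has only real zeros.
\item A unit vector $\omega$ is a \emph{blind direction} of a form $q$ if there is no two dimensional subspace containing $\omega$ on which $q$ is zero or a product of real linear factors. (A constant counts as such a product.)
\end{itemize}
Binary forms that are zero or split into real linear factors make up a closed set, and the Grassmannian is compact. So the blind directions of $q$ form an open subset of the sphere, invariant under $\omega\mapsto-\omega$. For the same reason, having a blind direction is an open condition on $q$.

\begin{thm}\label{thm:main}
Suppose $P$ is stationary for $f$ and has degree $m\geq1$.
\begin{enumerate}[(a)]
\item (Singular Lines) Every singular line of $f$ is totally real for $P$.
\item (Location of the Zeros) Let $c\in\R^n$ and let $y\neq c$ be a point of $K$ farthest from $c$. Then $t\mapsto P(c+t(y-c))$ is either identically zero, or has degree exactly $m$ and has all its zeros in $[0,1]$.
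\item (Cones) Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item there is a point $e$ with $P(e)\neq0$ such that every line through $e$ is a singular line of $f$;
\item there is a point $b\in\R^n$ such that $P_b$ has a blind direction.
\end{enumerate}
Then $P$ is homogeneous about a point, which in case (ii) is $b$. Hence $Z(P)$ lies in a harmonic cone.
\end{enumerate}
\end{thm}

For a hyperplane every line is totally real, and an odd function can have singularities along any line. For a curved hypersurface, (a) says that a single non-real point of intersection with a line rules out all analytic singularities along that line.

Condition (i) holds if $f$ has a point mass at $e$, or jumps across a sphere centered at $e$, and is otherwise smooth nearby. It also holds if $K$ has a corner at $e$, in the sense that the exterior normals to $K$ at $e$ span $\R^n$. In that case $WF_A(f)$ contains the whole fiber over $e$, however $f$ behaves near the corner; see Sections 8.5 and 9.6 of [Ho90].

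Condition (ii) does not involve $f$, so it gives injectivity sets. Let $P$ be irreducible and let $\Sigma\subset Z(P)$ be any piece of smooth hypersurface. If $\Sigma\subset S_f$ then $P$ is stationary for $f$. So $\Sigma$ is an injectivity set if some $P_b$ has a blind direction and degree less than $m$. An example is $P=q+q'$, where $q,q'$ are coprime harmonic forms of degrees $d,d+1$ and $q$ has a blind direction. By (b), $\Sigma$ is also an injectivity set if some point of $\R^n$ lies on no totally real line.

Every tangent form of a stationary polynomial divides a harmonic form, namely the tangent form of the first nonzero $Q_k$. Among harmonic forms, condition (ii) is the typical case.

\begin{prop}\label{prop:generic}
Let $n\geq3$. The proportion of the harmonic forms of degree $d$ and norm one in $L^2(S^{n-1})$ which have a blind direction tends to $1$ as $d\to\infty$.
\end{prop}

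Theorem \ref{thm:main} falls short of the conjecture, because there are stationary polynomials to which (c) does not apply. One is $|x'|^2-|x''|^2$ on $\R^2\times\R^2$, which is stationary for $f=g(|x'|,|x''|)$ when $g$ is antisymmetric. This polynomial is homogeneous, but we cannot rule out inhomogeneous ones for which both (i) and (ii) fail.

For centers on a hyperplane, inversion formulas and isometries for the even part of $f$ are given in [BK78] for odd $n$ and in [NR10] for even $n$. Boundaries of bounded regions are treated in [FPR04]. The polynomials $Q_k$ go back to Lin and Pinkus; see [AQ96], where the conjecture is proved for $n=2$. In higher dimensions, [AVZ99] decides which cones are injectivity sets, [AQ01] proves the conjecture for $f$ with finite support, [AK05] gives geometric restrictions on $S_f$, and [Ag15] treats ruled surfaces in $\R^3$. Hypersurfaces for which all the lines through one point are totally real appear in the inversion formulas of [Pa14].

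The microlocal arguments in [AQ96] and [LQ00] use the smooth \emph{real} points of the hypersurface, where a singularity of $f$ can be canceled by its mirror image. We use the \emph{complex} points, where no such cancellation is possible. Several ingredients are borrowed. The use of the maximum principle in (a) and (b) comes from the proof of Kashiwara's watermelon theorem (Section 9.6 of [Ho90]). The last step for (i) adapts the argument with two opposite points in [AQ96]. Proposition \ref{prop:generic} uses a local limit argument of the kind found in [NS09].

The proof of Theorem \ref{thm:main} works with the entire function
\[
F(\zeta)=\la f(y),e^{2z\cdot y-s|y|^2}\ra,\qquad \zeta=(z,s)\in\C^n\times\C .
\]
Put $L(y)=(2y,-|y|^2)$, so that the exponent is $\zeta\cdot L(y)$. For $\theta\in\R^{n+1}$ and $\zeta\in\C^{n+1}$ define
\[
H(\theta)=\max_{y\in K}\theta\cdot L(y),\qquad
h(\zeta)=\limsup_{\tau\to\infty,\ \zeta'\to\zeta}\frac1\tau\log|F(\tau\zeta')| .
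\]
Finally, let $\Pt(z,s)=s^mP(z/s)$ be the homogenization of $P$. The main step is the following proposition. It allows zeros of any multiplicity, which is why nothing is assumed about the singularities of $Z(P)$.

\begin{prop}\label{prop:zero}
Let $P$ be stationary for $f$. Suppose $\zeta_0=(z_0,s_0)$ satisfies $h(\zeta_0)=0$ and, for some $\kappa>0$,
\begin{equation}
\re\,\zeta_0\cdot L(y)\leq-\kappa|y|^2,\qquad y\in K .
\label{eq:peak}
\end{equation}
If $\Pt(\zeta_0)=0$, then $\Pt(z_0,s)=0$ for all $s\in\C$.
\end{prop}

We also need a version of the P\'olya--Plancherel theorem. It is classical, and we include the short proof.

\begin{prop}\label{prop:ind}
The function $h$ is plurisubharmonic, $h(\zeta)\leq H(\re\zeta)$ for all $\zeta$, and $h=H$ on $\R^{n+1}$.
\end{prop}

Theorem \ref{thm:main} is proved in Section \ref{sec:thm}. Propositions \ref{prop:generic}, \ref{prop:zero} and \ref{prop:ind} are proved in Sections \ref{sec:generic}, \ref{sec:zero} and \ref{sec:ind}.

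\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

Translating $f$ translates the $Q_k$, so we may place the origin where we like.

\subsection{Singular lines}

Suppose $(0,\xi_0)\in WF_A(f)$. We use the following description of the analytic wave front set ([Sj82]; Section 9.6 of [Ho90]). The point $(0,\xi_0)$ is outside $WF_A(f)$ if and only if
\[
\la f(y),e^{-i\tau\xi\cdot y-\tau|y-x|^2}\ra=e^{-\tau|x|^2}F(\tau(x-i\xi/2),\tau)
\]
decays exponentially as $\tau\to\infty$, uniformly for real $(x,\xi)$ near $(0,\xi_0)$. So, with $z_0=-i\xi_0/2$, we have $h(z_0,1)\geq0$.

For $\re s>0$ the point $(z_0,s)$ satisfies (\ref{eq:peak}) with $\kappa=\re s$. Hence $h(z_0,s)\leq0$ by Proposition \ref{prop:ind}. The subharmonic function $s\mapsto h(z_0,s)$ thus attains its maximum over the right half plane at $s=1$, so it vanishes on that half plane.

By Proposition \ref{prop:zero}, $\Pt(z_0,s)$ is identically zero in $s$ or has no zero with $\re s>0$. Now $\Pt(z_0,s)=s^mP(t\xi_0)$ with $t=-i/(2s)$, and $t$ covers the lower half plane as $s$ covers the right half plane. So $P(t\xi_0)$ is identically zero or has no zero in the lower half plane. Its coefficients are real, and (a) follows.

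\subsection{Location of the zeros}

Place the origin at the given farthest point, so that $0\in K$, $c\neq0$, and $|y|^2-2c\cdot y\leq0$ for all $y\in K$. For $\alpha,\beta\in\C$ with positive real parts put $\zeta(\alpha,\beta)=(-\alpha c,\beta-\alpha)$. On $K$ we have
\[
\re\,\zeta(\alpha,\beta)\cdot L(y)=(\re\alpha)(|y|^2-2c\cdot y)-(\re\beta)|y|^2\leq-(\re\beta)|y|^2 .
\]
So (\ref{eq:peak}) holds and $H(\re\zeta(\alpha,\beta))=0$. By Proposition \ref{prop:ind}, $h(\zeta(\alpha,\beta))$ is plurisubharmonic in $(\alpha,\beta)$, is at most $0$, and equals $0$ when $\alpha,\beta$ are real. By the maximum principle it vanishes whenever $\re\alpha>0$ and $\re\beta>0$.

Suppose $P$ is not identically zero on the line $\R c$. Then Proposition \ref{prop:zero} gives $\Pt(-\alpha c,\beta-\alpha)\neq0$ for all these $\alpha,\beta$. Taking $\alpha=\beta$ gives $\Pt(c,0)\neq0$, so $P(tc)$ has degree $m$. For $\alpha\neq\beta$ we get $P(tc)\neq0$ with $t=1/(1-\beta/\alpha)$. The ratio $\beta/\alpha$ takes every value outside $(-\infty,0]$, so $t$ takes every value in $\C\setminus[0,1]$. Thus all the zeros lie on the segment joining $0$ to $c$, which proves (b).

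\subsection{Cones}

We begin with two consequences of (b).

\emph{First consequence.} Suppose that, for all unit vectors $\omega$ in a nonempty open set, $P(b+t\omega)$ is identically zero or has degree $m$ and vanishes only at $t=0$. Then the homogeneous parts of $P(b+x)$ of degree less than $m$ vanish on an open cone, so $P$ is homogeneous about $b$.

If $K=\{b\}$, then (b) with $c=b\pm\omega$ shows that this applies to every $\omega$. So from now on we assume that $K$ has at least two points. Then
\[
R(c):=\max_{y\in K}|y-c|>0\qquad\text{for all } c\in\R^n .
\]

\emph{Second consequence.} For any $b\in\R^n$ and $\omega\neq0$ there is a point $y\in K$, farthest from $b$, such that
\begin{gather}
t\mapsto P_b(-\omega+t(y-b))\ \text{ is identically zero or has all its zeros in }[0,\infty),
\label{eq:tan}\\
y\cdot\omega\geq y'\cdot\omega\ \text{ for every $y'\in K$ farthest from $b$.}
\label{eq:max}
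\end{gather}
To see this, let $y_\e\in K$ be farthest from $c_\e=b-\e\omega$, and let $y$ be a limit of $y_\e$ along a sequence $\e\to0^+$. Then $y$ is farthest from $b$. If $y'$ is also farthest from $b$, the inequalities $|y_\e-c_\e|\geq|y'-c_\e|$ and $|y_\e-b|\leq|y'-b|$ give $y_\e\cdot\omega\geq y'\cdot\omega$, and (\ref{eq:max}) follows. With $d=\deg P_b$, the polynomials
\[
t\mapsto\e^{-d}P(c_\e+\e t(y_\e-c_\e))
\]
converge to the one in (\ref{eq:tan}). By (b), each is identically zero or has all its zeros in $[0,1/\e]$. So (\ref{eq:tan}) follows from Hurwitz's theorem.

\medskip
\emph{Case (ii).} Let $B$ be the set of blind directions of $P_b$. It is nonempty, open and symmetric. For $\omega\in B$ choose $y$ satisfying (\ref{eq:tan}) and (\ref{eq:max}). If $y-b$ and $\omega$ were linearly independent, then by (\ref{eq:tan}) the restriction of $P_b$ to their span would be zero or a product of real linear factors. This is impossible, so $y=b\pm R(b)\omega$.

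Since this holds for every $\omega$ in an open set, more than one point of $K$ is farthest from $b$. Then (\ref{eq:max}) rules out the minus sign. So $b+R(b)\omega$ is a point of $K$ farthest from $b$, for every $\omega\in B$.

Now apply (b) with $c=b$ to the two points $b\pm R(b)\omega$. It shows that $P(b+t\omega)$ is identically zero, or has degree $m$ and has all its zeros in $[0,R(b)]\cap[-R(b),0]=\{0\}$. By the first consequence, $P$ is homogeneous about $b$.

\medskip
\emph{Case (i).} By (a), every line through $e$ is totally real. For $\xi\in\R^n$ and $\mu\neq0$ we have
\[
\Pt((\xi,0)+\mu(e,1))=\mu^mP(e+\xi/\mu),
\]
so this polynomial in $\mu$ has only real zeros. That is, $\Pt$ is hyperbolic with respect to $(e,1)$. Let $\Gamma$ be the component of $(e,1)$ in $\{\theta\in\R^{n+1}:\Pt(\theta)\neq0\}$. We use two results of G\aa rding [Ga59]: $\Gamma$ is an open convex cone, and $\Pt$ is invariant under translation by the linear subspace $E=\overline\Gamma\cap(-\overline\Gamma)$. Define
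\[
\Omega_\pm=\{x\in\R^n:\pm(x,1)\in\Gamma\}.
\]
These sets are open and convex. A path in $\{P\neq0\}$ that starts in one of them stays in it. It is enough to find a point $b$ in both $\overline\Omega_+$ and $\overline\Omega_-$. For then $(b,1)\in E$, and $P(x)=\Pt(x,1)=\Pt(x-b,0)$ is homogeneous about $b$.

Clearly $e\in\Omega_+$. To see that $\Omega_-$ is nonempty, let $y\in K$ be farthest from $e$. For $\lambda>0$, $\lambda\neq1$,
\[
(e,1)-\lambda(y,1)=(1-\lambda)\,(e+t(y-e),1),\qquad t=\frac\lambda{\lambda-1}\notin[0,1],
\]
so $\Pt$ does not vanish at this point, by (b). It does not vanish at $\lambda=1$ either, by the statement about the degree in (b). So the whole half line $\lambda\geq0$ lies in $\Gamma$, and $\lambda=2$ gives $2y-e\in\Omega_-$.

Next we show that the distance between $\overline\Omega_+$ and $\overline\Omega_-$ is attained. Both sets are invariant under translation by $E_0=\{v:(v,0)\in E\}$, so we may take a minimizing sequence of pairs $x_j^\pm$ orthogonal to $E_0$. If it were unbounded, then along a subsequence $x_j^+/|x_j^+|$ and $x_j^-/|x_j^+|$ would converge to the same unit vector $v$, orthogonal to $E_0$. But then $(v,0)\in\overline\Gamma\cap(-\overline\Gamma)$, that is $v\in E_0$, which is a contradiction.

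So let $c_\pm\in\overline\Omega_\pm$ be a closest pair, and put $v=c_+-c_-$. By convexity,
\begin{equation}
(x-c_+)\cdot v\geq0\ \text{ on }\Omega_+,\qquad (x-c_-)\cdot v\leq0\ \text{ on }\Omega_- .
\label{eq:sep}
\end{equation}
Take $b=c_+$. Since $\Omega_+$ is open, there is $\omega\neq0$ with $b+\omega\in\Omega_+$ and $P_b(\omega)\neq0$. Choose $y$ farthest from $b$ and satisfying (\ref{eq:tan}). Since $P_b$ is homogeneous, (\ref{eq:tan}) gives $P_b(\omega+t(y-b))\neq0$ for all $t\geq0$. Fix $T>0$. For small $\e>0$, $P$ then has no zero on the path
\[
t\mapsto b+\e(\omega+t(y-b)),\qquad 0\leq t\leq T .
\]
The path starts at $b+\e\omega$, which is in $\Omega_+$ by convexity, so it ends in $\Omega_+$. By (\ref{eq:sep}), $(\omega+T(y-b))\cdot v\geq0$. Letting $T\to\infty$ gives $(y-c_+)\cdot v\geq0$, and therefore
\[
R(c_-)^2\geq|y-c_-|^2=|(y-c_+)+v|^2\geq R(c_+)^2+|v|^2 .
\]
The same argument at $c_-$ gives $R(c_+)^2\geq R(c_-)^2+|v|^2$. Hence $v=0$, which proves (c).

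\hfill{\bf QED}

\section{Proof of Proposition \ref{prop:generic}}\label{sec:generic}

We find a condition on the Taylor coefficients of a form at $\omega$ that makes $\omega$ blind. We then show that a random harmonic form is likely to satisfy it somewhere. A \emph{jet} will mean a Taylor polynomial of order $n+1$ at $0\in\R^{n-1}$.

For a real analytic $\phi$ with $\phi(0)\neq0$ and a unit vector $\eta\in\R^{n-1}$, define $s_k=s_k(\phi,\eta)$ by
\[
\log\frac{\phi(t\eta)}{\phi(0)}=-\sum_{k\geq1}\frac{s_k}k\,t^k .
\]
Let $\mathcal O$ be the set of jets with $\phi(0)\neq0$ such that, for each $\eta$, we have $s_k^2>|s_2|^k$ for some $k$ with $3\leq k\leq n+1$. This set is open and is invariant under dilations of the variable. If $\phi(t\eta)=\phi(0)\prod(1-\lambda_jt)$ with real $\lambda_j$, then $s_k=\sum\lambda_j^k$, so $s_k^2\leq s_2^k$ for all $k\geq3$. Hence $\omega$ is a blind direction of a form $q$ of degree $d$ as soon as the jet of
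\[
\phi_\omega(u)=q(\omega+u/d),\qquad u\in\omega^\perp\cong\R^{n-1},
\]
belongs to $\mathcal O$.

Next we find a superposition of plane waves whose jet is in $\mathcal O$. Choose harmonic forms $g_3,\dots,g_{n+1}$ on $\R^{n-1}$, of the indicated degrees, with no common zero on $S^{n-2}$. Almost every choice works, because vanishing at a given point imposes $n-1$ independent linear conditions and the sphere has dimension $n-2$. Put $g_0=1$. By the Funk--Hecke formula, $\int_{S^{n-2}}g_k(\theta)e^{iu\cdot\theta}d\theta$ is a nonzero multiple of $g_k(u)j_k(|u|^2)$, where $j_k$ is real and entire with $j_k(0)=1$. Let
\[
\psi_N(u)=j_0(|u|^2)+\sum_{k=3}^{n+1}N^kg_k(u)j_k(|u|^2).
\]
As $N\to\infty$, the jet of $\psi_N(u/N)$ tends to $1+\sum_{k\geq3}g_k(u)$. For this limit $s_2=0$, while $s_k=-kg_k(\eta)$ for the first $k\geq3$ with $g_k(\eta)\neq0$. So the limit is in $\mathcal O$, and so is the jet of $\psi_N$ for large $N$.

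Now let $q$ be the rotation invariant Gaussian random harmonic form of degree $d$, with variance one on the unit sphere. Its normalization in $L^2(S^{n-1})$ is uniformly distributed. Its covariance is the zonal harmonic, which by Laplace's formula is
\[
\frac1{|S^{n-2}|}\int_{S^{n-2}}\Big(x\cdot x'+i\theta_1\sqrt{(x\cdot x)(x'\cdot x')-(x\cdot x')^2}\Big)^d\,d\theta .
\]
Put $x=\omega+u/d$ and $x'=\omega'+u'/d$, with $u,u'$ in bounded sets of the complexifications of $\omega^\perp$ and $\omega'^\perp$. The expression in parentheses has modulus at most $1+O(1/d)$, so the integrand is bounded uniformly in $d$. If $\omega'\neq\pm\omega$, the integrand tends to $0$ for $|\theta_1|<1$, so the covariance tends to $0$. If $\omega'=\omega$, the covariance tends to
\[
\frac1{|S^{n-2}|}\int_{S^{n-2}}e^{i(u-u')\cdot\theta}\,d\theta .
\]
By Vitali's theorem the derivatives converge as well.

Fix $r$ unit vectors $\omega_1,\dots,\omega_r$, no two of them parallel. By the above, the jets of $\phi_{\omega_1},\dots,\phi_{\omega_r}$ converge in law to independent copies of one centered Gaussian jet. A linear functional has variance zero on this Gaussian jet only if it annihilates the jet of every $e^{iu\cdot\theta}$, and then it annihilates the jet of $\psi_N$. So the jet of $\psi_N$ is in the support of the limit law, and $\mathcal O$ has some probability $p>0$ under that law. Since $\mathcal O$ is open, the lower limit as $d\to\infty$ of the probability that some $\omega_j$ is blind is at least $1-(1-p)^r$. Now let $r\to\infty$.

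\hfill{\bf QED}

\section{Proof of Proposition \ref{prop:zero}}\label{sec:zero}

We record two properties of $F$. Since $f$ has finite order and is supported in $K$, for every $\e>0$ there is $C_\e$ with
\begin{equation}
|F(\zeta)|\leq C_\e\,e^{H(\re\zeta)+\e|\zeta|},\qquad \zeta\in\C^{n+1}.
\label{eq:PW}
\end{equation}
Also, expanding the exponential gives
\begin{equation}
F(sx,s)=e^{s\,x\cdot x}\sum_{k\geq0}\frac{(-s)^k}{k!}\,Q_k(x),\qquad x\in\C^n,\ s\in\C .
\label{eq:FQ}
\end{equation}
So $F$ vanishes at all complex zeros of $\Pt$ with $s\neq0$. Since $s$ does not divide $\Pt$, these are dense among the zeros of $\Pt$. Hence $F$ vanishes on the whole complex cone $\{\Pt=0\}$.

The idea is to maximize $|F|$ against a Gaussian weight. Through the maximum point there is a complex line on which $F$ has no zero in a disc of fixed size, and this keeps the zeros of $\Pt$ away.

Since $h(\zeta_0)=0$, there are $\tau_j\to\infty$ and $(z_j',s_j)\to(z_0,s_0)$ such that the functions
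\[
v_j(z)=\frac1{\tau_j}\log|F(\tau_jz,\tau_js_j)|
\]
satisfy $v_j(z_j')\to0$. Let $\rho=\max_K|y|$. By (\ref{eq:peak}),
\[
H(\re(z,s))\leq\max_{y\in K}\big(2|z-z_0||y|-\kappa|y|^2\big)+\rho^2|s-s_0|
\leq\frac{|z-z_0|^2}\kappa+\rho^2|s-s_0| .
\]
Put $A=1+1/\kappa$. By (\ref{eq:PW}), for each $\e\in(0,1)$ and all large $j$,
\[
v_j(z)-A|z-z_0|^2\leq\e-(1-\e)|z-z_0|^2,\qquad z\in\C^n .
\]
The left side is upper semicontinuous, so it attains its maximum at some point $z_j$. Its value at $z_j'$ tends to $0$. Hence $v_j(z_j)$ is finite for large $j$, and $z_j\to z_0$.

Put $y_j=A\,\overline{(z_j-z_0)}\in\C^n$, so that $y_j\to0$. The maximality of $z_j$ says that
\[
v_j(z_j+w)-v_j(z_j)\leq2\,\re(w\cdot y_j)+A|w|^2,\qquad w\in\C^n .
\]
Writing $\tau$ for $\tau_j$, this is
\begin{equation}
\big|e^{-2\tau w\cdot y_j}F(\tau(z_j+w),\tau s_j)\big|\leq e^{A\tau|w|^2}\,|F(\tau z_j,\tau s_j)| .
\label{eq:gauss}
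\end{equation}
Define entire functions of $\delta\in\C$ by
\[
G_j(\delta)=e^{-\tau\delta\,y_j\cdot y_j}\,\frac{F(\tau(z_j+\delta y_j),\tau(s_j+\delta))}{F(\tau z_j,\tau s_j)} .
\]
For $u\in\R^n$ let $w=i\sqrt{\delta/\tau}\,u$, with either square root. Then
\[
e^{-\tau\delta(y-y_j)\cdot(y-y_j)}=\pi^{-n/2}\int_{\R^n}e^{-|u|^2}e^{2\tau w\cdot(y-y_j)}\,du ,
\]
and the integral converges with all its $y$ derivatives, locally uniformly in $y$. Multiply by $e^{\tau(2z_j\cdot y-s_j|y|^2)}$ and apply $f$. This gives
\[
G_j(\delta)=\pi^{-n/2}\int_{\R^n}e^{-|u|^2}\,
\frac{e^{-2\tau w\cdot y_j}F(\tau(z_j+w),\tau s_j)}{F(\tau z_j,\tau s_j)}\,du .
\]
Since $\tau|w|^2=|\delta||u|^2$, (\ref{eq:gauss}) yields
\[
|G_j(\delta)|\leq(1-A|\delta|)^{-n/2}\leq2^{n/2},\qquad |\delta|\leq\frac1{2A}.
\]
Also $G_j(0)=1$. By the Schwarz lemma there is $r>0$, independent of $j$, such that $G_j$ has no zero in $|\delta|<r$.

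Since $F$ vanishes on the cone $\{\Pt=0\}$, the polynomials $\delta\mapsto\Pt(z_j+\delta y_j,s_j+\delta)$ have no zero in $|\delta|<r$ either. They converge to $\Pt(z_0,s_0+\delta)$. By Hurwitz's theorem, this limit is identically zero or has no zero in the disc. If $\Pt(\zeta_0)=0$ it must be identically zero.

\hfill{\bf QED}

\section{Proof of Proposition \ref{prop:ind}}\label{sec:ind}

The inequality $h(\zeta)\leq H(\re\zeta)$ follows from (\ref{eq:PW}). That estimate also shows that the plurisubharmonic functions $\tau^{-1}\log|F(\tau\zeta)|$, $\tau\geq1$, are locally uniformly bounded above. The upper semicontinuous regularization of their supremum over $\tau\geq T$ is therefore plurisubharmonic, and it decreases to $h$ as $T\to\infty$. So $h$ is plurisubharmonic or identically $-\infty$. The equality $h=H$ on $\R^{n+1}$, which we prove next, rules out the second possibility.

Suppose $h(\theta)<a<H(\theta)$ for some $\theta\in\R^{n+1}$. Fix $\xi\in\R^n$ and consider
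\[
g(w)=F(w\theta+i(\xi,0)),\qquad w\in\C .
\]
This is the Laplace transform $\la u_\xi(r),e^{wr}\ra$ of the compactly supported distribution $u_\xi$ on $\R$ defined by
\[
\la u_\xi,\chi\ra=\la f(y),e^{2i\xi\cdot y}\chi(\theta\cdot L(y))\ra .
\]
So $e^{-aw}g(w)$ has exponential type and grows at most polynomially on the imaginary axis. It is bounded on the positive real axis, because $h(\theta)<a$ and $\theta+i(\xi,0)/w\to\theta$ as $w\to\infty$. By the Phragm\'en--Lindel\"of theorem in each of the two quadrants, it grows at most polynomially in $\re w\geq0$. By the Paley--Wiener--Schwartz theorem, $u_\xi$ is supported in $(-\infty,a]$.

This holds for every $\xi$. So for each $\chi\in C_0^\infty(a,\infty)$ the Fourier transform of $\chi(\theta\cdot L)f$ vanishes. Hence $f=0$ where $\theta\cdot L(y)>a$, which contradicts $H(\theta)>a$.

\hfill{\bf QED}

\end{document}
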